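\documentclass[a4paper,oneside,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,geometry,enumitem}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\bbA}{\mathbb{A}}
\newcommand{\bbE}{\mathbb{E}}
\newcommand{\bbG}{\mathbb{G}}
\newcommand{\bbI}{\mathbb{I}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\bbQ}{\mathbb{Q}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calK}{\mathcal{K}}
\newcommand{\Cbar}{\overline{\mathcal{C}}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\sfP}{\mathsf{P}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\Zodd}{\bbZ_{\mathrm{odd}}}

\title{A short proof of logarithmic delocalization for random Lipschitz
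functions on cubic lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Karrila proved that a random integer-valued Lipschitz function on the honeycomb
lattice, with weight $\bc\in[1,2]$ per flat edge, has variance of order
$\log n$ at distance $n$ from the boundary, and likewise on other symmetric
planar lattices of degree three. We give a shorter, direct proof of both bounds,
which also removes the restriction on the size of the faces. It needs no
dichotomy theorem, no comparison of easy and hard crossings, and no prior
knowledge of delocalization. Instead, we bound the cost in free energy of a
height difference across a strip by a telescoping sum, and read off circuit
probabilities from a reflection principle. A brief proof of localization on the
honeycomb lattice for $\bc>2+\sqrt3$ is included.
\end{abstract}

\tableofcontents

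\section{Introduction}

\paragraph{Background and main results}

An integer-valued random surface over a planar lattice may stay within a bounded
distance of its boundary values, or it may fluctuate on all scales like the
Gaussian free field. The signature of the second behaviour is a variance that
grows logarithmically with the size of the domain. This paper is about
establishing that growth as economically as possible in one basic model.

Let $\bbG$ be a lattice and $D$ a finite set of its vertices. Consider the
integer-valued functions $f$ that vanish outside $D$ and change by at most $1$
along each edge. Under $\sfP_D$, the probability of $f$ is proportional to
\[
\prod_{\langle u,v\rangle}\bc^{\,\bbI\{f(u)=f(v)\}},
\]
where $\bc\geq1$ and the product runs over the edges with an endpoint in $D$.
We give a new proof of the main theorem of Karrila~\cite{Kar}.

\begin{theorem}[Theorems~\ref{thm:loc} and~\ref{thm:main}; special cases]
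\label{thm:intro}
Let $\bbG$ be the honeycomb lattice. If $1\leq\bc\leq2$, there are $c,C>0$ such
that
\begin{equation}\label{eq:intro}
c\log d_\bbG(x,D^c)\leq\Var_D(f(x))\leq C\log d_\bbG(x,D^c)
\end{equation}
whenever $D$ is finite and $d_\bbG(x,D^c)\geq2$. If $\bc>2+\sqrt3$, then
$\Var_D(f(x))$ is bounded uniformly in $D$ and $x$.
\end{theorem}

The logarithmic bounds are proven in the general form
of~\cite[Theorem~6.1]{Kar}, for arbitrary domains, edge-dependent weights, and
lattices of maximum degree $3$ with enough reflection symmetries. The assumption
made there that faces have at most $11$ sides is not needed.

\paragraph{Related literature}

Lammers~\cite{Lam22} showed that these models delocalize, without a rate. The
only earlier proof of~\eqref{eq:intro} that we know of is the one in~\cite{Kar}.
It develops a boundary pushing theorem for general domains, then a
Russo--Seymour--Welsh theorem, then a renormalization inequality. These give a
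dichotomy between bounded and logarithmic variance, and Lammers' theorem selects
the second alternative. That scheme goes back to~\cite{DST,DT} and was applied
to other height functions in~\cite{DHLRR,GM,Lam-dich,GL}.

Free energies have also been used before. Circuit estimates for the six-vertex
model are derived in~\cite{DKMO} from a free energy computed by the Bethe
ansatz. Crossing costs per unit length of a strip are the basic quantities
of~\cite{DT}. Durand and Lammers~\cite{DL} use a pushing lemma to bound the
surface tension of the height function dual to the XY model.

\paragraph{Core ideas and novelties}

Pin the surface at height $k$ on a set $A$ and at height $0$ on a set $B$, and
let $\rho_k(A,B)$ be the partition function divided by its value for $k=0$. By a
reflection principle, this ratio is the probability that a level set separates
$A$ from $B$. It is also monotone in both $A$ and $B$, whatever their shapes.
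One may think of $-\log\rho_k$ as an effective conductance, which is what it
becomes, up to a factor, for the free field on a metric graph~\cite{LW}.

Let $s(n)$ be the value of $-\log\rho_2$ per unit length for a strip of width
$2n$. A pigeonhole argument shows that $s(n)\to0$. One pushing estimate, in a
straight strip and for the smallest height difference, shows that narrowing the
strip by a fixed factor adds only $O(1/n)$ to $s$. Summing over scales gives
$s(n)=O(1/n)$, which is the scale-invariant bound that we need. This replaces the
Russo--Seymour--Welsh theorem, the renormalization, the dichotomy, and the input
from~\cite{Lam22}. A second simplification concerns the pushing estimate itself.
We explore primal rather than dual paths, so that only two boundary levels ever
occur and a single symmetric domain suffices.

Several ingredients are borrowed, although they are all proven below. The edge
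levels and the way degree three is exploited come from~\cite{Lam22,Kar}.
Lemma~\ref{lem:abs} is from~\cite{Kar}, and our proof follows the method
of~\cite{LO}. Also from~\cite{Kar} are the ideas of gluing a domain to its mirror
image, of refuting many alternating crossings, and of comparing absolute heights
about two different levels; symmetric domains built from an explored path appear
in~\cite{BD}. Cluster reflections for random surfaces are developed
in~\cite{She,CP}, and nested level lines are the usual route from circuits to
variances~\cite{DHLRR,GM}. Apart from plane topology, we quote only classical
correlation inequalities, standard properties of the FK-Ising model and, for
localization, its critical point.

\part{Arguments on general graphs}

\section{The model and its basic properties}

\subsection{Levels and pinning}

Let $G$ be a finite graph with edge weights $\bc_e\geq1$. As in~\cite{Kar}, we
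work with $h=2f+1$. A function $h$ from the vertices to the odd integers $\Zodd$
thus has the weight
\[
\prod_{e=\langle u,v\rangle}w_e(h(u),h(v)),\qquad
w_e(a,b)=\bc_e\,\bbI\{a=b\}+\bbI\{|a-b|=2\}.
\]
A \emph{boundary condition} $\xi$ confines $h(v)$ to a finite interval
$\xi(v)\subset\Zodd$ at some vertices; elsewhere $\xi(v)=\Zodd$. Components of $G$
without a confined vertex are discarded. If some allowed function has positive
weight, normalizing gives a measure $\bbP^\xi$.

Attach to the edges uniform variables $U_e\in[0,1]$, independent of each other
and of $h$. For even $m$, the edge $e=\langle u,v\rangle$ is \emph{at level $m$}
if one of the following holds:
\begin{itemize}[noitemsep]
\item $\{h(u),h(v)\}=\{m-1,m+1\}$;
\item $h(u)=h(v)=m+1$ and $U_e\leq1/\bc_e$;
\item $h(u)=h(v)=m-1$ and $U_e\geq1-1/\bc_e$.
\end{itemize}
This is compatible with the symmetries $(h,U)\mapsto(h+2,U)$ and
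$(h,U)\mapsto(-h,1-U)$, and
\begin{equation}\label{eq:pin}
w_e(h(u),h(v))\;\bbP[e\text{ is at level }m\mid h]
=\bbI\{h(u),h(v)\in\{m\pm1\}\}.
\end{equation}
Conditioning $e$ to be at level $m$ is therefore the same as deleting $e$ and
confining its endpoints to $\{m\pm1\}$. We call this \emph{pinning $e$ at $m$}.
Edges that are not pinned are \emph{free}.

Paths are self-avoiding, use free edges only, and may consist of one vertex. For
any integer $m$, a path or an edge is \emph{above} $m$ if $h>m$ on its vertices
and, in case $m$ is even, none of its edges is at level $m$. This is an
increasing event in $(h,U)$. \emph{Below} is defined symmetrically. Finally,
$\omega$ denotes the set of free edges that are not at level $0$.

\subsection{Positive association}

Let $\mu,\mu'$ be non-negative weights on a finite distributive lattice with
\begin{equation}\label{eq:Holley}
\mu(g\wedge g')\,\mu'(g\vee g')\geq\mu(g)\,\mu'(g')\qquad\text{for all }g,g'.
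\end{equation}
After normalization, $\mu'$ then dominates $\mu$ stochastically (Holley).
If~\eqref{eq:Holley} holds with $\mu'=\mu$, then $\mu$ is called
\emph{log-supermodular} and is positively associated (FKG). In that case the
inequality also holds for sets of elements in place of $g,g'$. All three facts
are cases of the four functions theorem~\cite{AD}. Each $w_e$ is a log-concave
function of $a-b$, hence log-supermodular, and we obtain the following.

\begin{lemma}\label{lem:FKG}
Under $\bbP^\xi$ the pair $(h,U)$ is positively associated. It increases
stochastically when endpoints of the intervals $\xi(v)$ are raised.
\end{lemma}

Call $\xi$ \emph{non-negative} if each $\xi(v)$ is either symmetric about $0$ or
consists of positive numbers, and let $V_+$ be the set of vertices of the second
kind. For $H=|h|$, let $F(H)$ be the set of edges having an endpoint where
$H\geq3$.

\begin{lemma}\label{lem:abs}
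Let $\xi$ be non-negative.
\begin{enumerate}[label=(\alph*),noitemsep]
\item Given $H$, the set $\omega$ is an FK-Ising configuration with
$p_e=1-1/\bc_e$, wired on $V_+$ and conditioned to contain $F(H)$. Given
$(H,\omega)$, the sign of $h$ is $+$ on the clusters meeting $V_+$, and the other
clusters carry independent fair signs.
\item The pair $(|h|,\omega)$ is positively associated. In particular, it
decreases stochastically when edges are pinned at $0$.
\item The pair $(|h|,\omega)$ increases stochastically when some finite intervals
$\xi(v)=[a_v,b_v]$ are replaced by positive intervals $[a'_v,b'_v]$ with
$a'_v\geq a_v$ and $b'_v\geq b_v$.
\end{enumerate}
\end{lemma}

\begin{proof}
Consider the Ising model with weights
$\prod_e\bc_e^{-\bbI\{\sigma_u\neq\sigma_v\}}$ and $\sigma=+1$ on $V_+$. The
weight of $h=\sigma H$ is the weight of $H$ times the Ising weight of $\sigma$ if
$\sigma$ agrees across every edge of $F(H)$, and is zero otherwise. An edge
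outside $F(H)$ with equal signs lies in $\omega$ with probability $p_e$. So (a) is
the Edwards--Sokal coupling; see~\cite{Gri}.

(b) Let $\alpha(F)$ be the Ising probability that $\sigma$ agrees across every
edge of $F$. The probability of an allowed $H$ is proportional to its weight
times $\alpha(F(H))$. Griffiths' second inequality, in the model with $F\cap F'$
contracted, gives $\alpha(F\cup F')\alpha(F\cap F')\geq\alpha(F)\alpha(F')$.
Moreover, $\alpha$ is decreasing, $F(H\vee H')=F(H)\cup F(H')$ and
$F(H\wedge H')\subset F(H)\cap F(H')$. Thus the law of $H$ is log-supermodular. By
(a), the conditional law of $\omega$ is positively associated and increasing in
$H$. Together these give (b).

(c) At each modified vertex use instead the interval $[-b'_v,b'_v]$ if $\xi(v)$ is
symmetric, and $[a_v,b'_v]$ otherwise. With respect to this third measure, the old
and the new law of $(|h|,\omega)$ have densities proportional to
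\[
\prod_v\bbI\{|h(v)|\leq b_v\}\qquad\text{and}\qquad
2^{-j(\omega)}\prod_v\bbI\{|h(v)|\geq a'_v\},
\]
where $j(\omega)$ counts the clusters that contain a modified vertex and avoid
$V_+$. The first density is decreasing and the second increasing, so (b) applies.
\end{proof}

\section{Localization}

\begin{theorem}\label{thm:loc}
Let $\bbG$ be an infinite, connected, locally finite graph. Suppose that $x$ lies
in an infinite cluster of the wired FK-Ising model with $p=1-1/\bc$ with
probability $\kappa>0$. Then $\Var_D(f(x))\leq C(\kappa)$ for every finite
$D\ni x$.
\end{theorem}

\begin{proof}
Put $\pi_k=\sfP_D[f(x)=k]=\pi_{-k}$. By Lemma~\ref{lem:abs}(a), $\omega$ dominates
the wired FK-Ising model, and
\[
\pi_0=\sfP_D[h(x)>0]-\sfP_D[h(x)<0]
=\sfP_D[\omega\text{ connects }x\text{ to }D^c]\geq\kappa.
\]
Next, $\pi_{k+1}\pi_{k-1}\leq\pi_k^2$, as observed in~\cite{She}. Indeed,
apply~\eqref{eq:Holley} to the set of functions equal to $-1$ off $D$ and to $k$
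at $x$, and the set of those equal to $0$ off $D$ and to $k-1$ at $x$. Hence
$\pi_k$ decreases in $|k|$, and $\pi_m\leq1/(2m+1)\leq\pi_0/2$ for
$m=\lceil1/\kappa\rceil$. Log-concavity now gives
$\pi_k\leq2^{-\lfloor|k|/m\rfloor}$.
\end{proof}

On the honeycomb lattice $\kappa$ does not depend on $x$, and it is positive for
$p>\sqrt3-1$~\cite{BD}, that is, for $\bc>2+\sqrt3$. This proves the second half
of Theorem~\ref{thm:intro}.

\section{The cost of a height difference}

Let $G$ be connected and let $A,B$ be disjoint non-empty sets of edges, called
\emph{plates}. The \emph{vertices of} an edge set are the endpoints of its edges.
For even $k\geq0$, let $Z^k_{A,B}$ and $\bbP^k_{A,B}$ be the total weight and the
measure obtained by pinning $A$ at $k$ and $B$ at $0$. Set
\[
\rho_k(A,B)=Z^k_{A,B}\big/Z^0_{A,B}.
\]
If the plates have no common vertex, this ratio is a product over the connected
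components of the set of free edges. Let $\calC$ be the set of edges on paths
above $0$ that start at a vertex of $A$. Let $\Cbar$ consist of $A$ and of all
free edges sharing a vertex with $A\cup\calC$.

\begin{proposition}\label{prop:ratio}
Let $k\geq2$ be even. Whenever the measures involved exist, the following hold.
\begin{enumerate}[label=(\roman*)]
\item For even $a\geq0$,
\[
Z^{a+k}_{A,B}\big/Z^a_{A,B}
=\bbP^a_{A,B}[\text{no path above $-k/2$ joins $A$ to $B$}].
\]
\item $\rho_k(A,B)$ is symmetric in the two plates and non-increasing in each.
\item If $B'\supset B$ is disjoint from $A$, then
\[
\rho_k(A,B')\geq\rho_k(A,B)\;\bbP^k_{A,B}[\calC\cap B'=\emptyset].
\]
\item If $A'\supset A$ has no common vertex with $B$, then
\[
\rho_{k+2}(A,B)\geq\rho_2(A,B)\;\bbP^2_{A,B}[\Cbar\subset A']\;\rho_k(A',B).
\]
\end{enumerate}
\end{proposition}

\begin{proof}
(i) Put $m=-k/2$ and let $S$ be the set of vertices joined to $B$ by a path above
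$m$. The event says that $S$ contains no vertex of $A$. Fix such a value of $S$
and replace $(h,U)$ by $(2m-h,1-U)$ inside $S$. A free edge leaving $S$ ends at
height $m$ if $m$ is odd, and contributes the factor~\eqref{eq:pin} if $m$ is
even, so the total weight is unchanged. We obtain exactly the configurations with
$A$ pinned at $a$ and $B$ at $-k$ in which $S$ is the set of vertices joined to
$B$ by a path below $m$. In such configurations that set never contains a vertex
of $A$, as $a-1\geq m$. Summing over $S$ and shifting the heights by $k$ gives
$Z^{a+k}_{A,B}$.

(ii) Symmetry follows from $h\mapsto k-h$. For $B'\supset B$, \eqref{eq:pin} gives
\[
Z^k_{A,B'}\big/Z^k_{A,B}=\bbP^k_{A,B}[\omega\cap B'=\emptyset].
\]
By Lemma~\ref{lem:abs}(c), the right-hand side is at most its value for $k=0$.

(iii) Let $\calD$ be the union of the clusters of $\omega$ that contain an edge of
$B'$. The event says that $\calD$ has no vertex of $A$. For such a value $D$ of
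$\calD$, let $B_D$ consist of $B'$ and all edges sharing a vertex with $D$.
By~\eqref{eq:pin}, the total weight of $\{\calD=D\}$ is $z(D)Z^k_{A,B_D}$, where
the factor $z(D)$ accounts for the configuration on $D$ and is the same for
$k=0$. By (ii),
\[
\sum_Dz(D)Z^k_{A,B_D}\leq\rho_k(A,B')\sum_Dz(D)Z^0_{A,B_D}
\leq\rho_k(A,B')\,Z^0_{A,B}.
\]

(iv) By (i), $\rho_{k+2}(A,B)/\rho_2(A,B)$ is the $\bbP^2_{A,B}$-probability that
no path above $-k/2$ joins the plates. Condition on $\calC$, with
$\Cbar\subset A'$. The free edges of $\Cbar\setminus\calC$ are at level $0$, so
away from the vertices of $A\cup\calC$ the law is $\bbP^0_{\Cbar,B}$. A path from
$A$ to $B$ ends with a path of this model from $\Cbar$ to $B$. By (i) and (ii),
the conditional probability that there is none above $-k/2$ is
$\rho_k(\Cbar,B)\geq\rho_k(A',B)$.
\end{proof}

\part{Logarithmic variance on planar lattices of degree three}

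\section{Overview}

\subsection{Setup and main result}

From now on, $\bbG$ is a connected, locally finite, bi-periodic simple plane graph
of maximum degree $3$, with periodic weights $\bc_e\in[1,2]$. The weighted graph is
invariant under the reflections in the two coordinate axes and in some oblique
line. (In~\cite{Kar} this line is the diagonal of a square or of a lozenge.) Lines
of symmetry, and the reflections in them, are called \emph{mirrors}. By
periodicity, faces have bounded size and mirrors in all three directions pass
within a bounded distance of every point. Edges are drawn as straight
segments.\footnote{This is no restriction. Triangulate the faces symmetrically,
adding vertices as needed, and use the centres of the periodic circle packing of
the triangulation. The packing is unique up to similarity~\cite{Sch}, so it
inherits the symmetries.} Constants $c,C>0$ depend on the weighted lattice and may
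change from line to line.

For a finite subgraph $D$, let $\partial D$ be the set of its vertices incident to
an edge outside $D$, and let $\bbP^{\pm1}_D$ be the model on $D$ with
$h\in\{\pm1\}$ on $\partial D$. Equivalently, all edges outside $D$ are pinned at
$0$.

\begin{theorem}\label{thm:main}
There are $c,C>0$ such that for every finite subgraph $D$ and every vertex $x$ of
$D$, with $d=d_\bbG(x,\partial D)$,
\[
c\log(2+d)\leq\bbE^{\pm1}_D[h(x)^2]\leq C\log(2+d).
\]
\end{theorem}

Write $\Lambda_n(z)=z+[-n,n]^2$ and $\Lambda_n=\Lambda_n(0)$, and let $y$ denote the
vertical coordinate. We work in the finite graph $G=G_L$, the largest component of
the edges contained in $\Lambda_L$, where $L$ is much larger than all other
lengths. It coincides with $\bbG$ inside $\Lambda_{L-C}$, and its bounded faces are
faces of $\bbG$. A vertex of $G$ is \emph{exposed} if one of its edges in $\bbG$
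leaves $\Lambda_L$.

\subsection{Outline for Theorem~\ref{thm:main}}

Both variance bounds are deduced in Section~\ref{sec:var} from one estimate.

\begin{theorem}[Annulus estimate]\label{thm:annulus}
For each even $k\geq2$ there are $R,\varepsilon>0$ with the following property. Let
$n\geq R$ and let $z$ be any point. If $A$ is the set of edges meeting
$\Lambda_n(z)$ and $B$ the set of edges not contained in $\Lambda_{Rn}(z)$, then
$\rho_k(A,B)\geq\varepsilon$.
\end{theorem}

To prove it we first treat strips. Let $A_t$ and $B_t$ be the sets of edges of $G$
meeting $\{y\geq t\}$ and $\{y\leq t\}$, respectively, and put
\[
s_k(n)=\limsup_{L\to\infty}-\frac1L\log\rho_k(A_n,B_{-n}).
\]
By Proposition~\ref{prop:ratio}, $s_k$ is non-negative and non-increasing.
Sections~\ref{sec:quad} and~\ref{sec:push} bound from below the probabilities in
parts (iii) and (iv) of that proposition. In Section~\ref{sec:strip} this gives
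$s_k(n)=O(1/n)$, and cutting a strip into pieces then yields
Theorem~\ref{thm:annulus}.

\section{Crossings of symmetric quads}\label{sec:quad}

Call an edge \emph{red} if it is above $0$ and \emph{blue} if it is below $2$. The
map $(h,U)\mapsto(2-h,1-U)$ exchanges the colours. An edge of both colours would
have both heights equal to $1$ and $1/\bc_e<U_e<1-1/\bc_e$, which $\bc_e\leq2$
forbids. Since degrees are at most $3$, two paths with a common inner vertex have
a common edge. Thus
\begin{equation}\label{eq:RB}
\text{a red path and a blue path can meet only at an endpoint of one of them.}
\end{equation}

A \emph{symmetric quad} is a closed simple polygon $Q$ whose boundary is divided
into four arcs, two opposite \emph{ends} and two \emph{sides}, such that some
mirror $\theta$ preserves $Q$ and exchanges the ends with the sides. If $S$ is a
horizontal or vertical strip and $\theta$ is oblique, the \emph{rhombus}
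$S\cap\theta S$ is a symmetric quad, whose sides we take on $\partial S$.

Given plates $A,B$, let $\Gamma$ be the graph of free edges, viewed as a subset of
the plane. A component of $\Gamma\cap Q$ is \emph{sheltered} if it contains no
vertex of $A$ and no exposed vertex, and meets the sides of $Q$ only at leaves of
$\Gamma$. A path makes a \emph{sheltered crossing} if it has a sub-arc, not
containing the endpoints of the path, that joins the two ends within a sheltered
component.

\begin{lemma}\label{lem:quad}
Under $\bbP^2_{A,B}$, the event $\calE$ that some red path starting at a vertex of
$A$ makes a sheltered crossing of $Q$ has probability at most $1/2$.
\end{lemma}

\begin{proof}
Let $X$ be the union of those components of $\Gamma\cap\theta\Gamma$ that contain
no vertex $v$ for which $v$ or $\theta v$ is exposed or a vertex of $A$. Take
disjoint copies of $\Gamma$ and $\theta\Gamma$ and glue them along $X$. The
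resulting abstract graph has maximum degree $3$, and $\theta$ acts on it by
exchanging the copies. Let $\bbP'$ be the model on this graph with
$h\in\{1,3\}$ at the vertices of $A$ in the first copy, $h\in\{\pm1\}$ at their
images in the second copy, and no other condition. It is invariant under $\theta$
combined with the exchange of colours. We regard $\calE$ as an event in the first
copy.

We claim that $\bbP'[\calE]\leq1/2$. Suppose that $\calE$ and its mirror event both
occur. Then a red arc joins the ends of $Q$ in a sheltered component $Y$, and a
blue arc joins the sides in the image $\theta Y'$ of a sheltered component. In the
plane the two arcs share a point $z$. A self-avoiding curve from $z$ in
$\Gamma\cap\theta\Gamma$ stays in $Y\cap\theta Y'$ until it reaches $\partial Q$.
There it is at a leaf of $\Gamma$ or of $\theta\Gamma$, and must stop. Hence the
component of $z$ lies in $Y\cap\theta Y'$, and so in $X$. The two arcs therefore
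meet in the glued graph too, contradicting~\eqref{eq:RB}. This proves the claim.

Now condition $\bbP'$ on all edges outside the first copy being at level $0$, and
on $|h|=1$ at the vertices of $B$ in the first copy. The former edges are attached
to the first copy only at vertices of $X$ that lack one of their lattice edges in
$\Gamma$, and these are vertices of $B$. The conditioning thus produces
$\bbP^2_{A,B}$. It is decreasing in $(|h|,\omega)$. On the other hand, $\calE$ is
increasing in $\omega$, since a path from $A$ is red exactly when its edges lie in
$\omega$. By Lemma~\ref{lem:abs}(b), $\bbP^2_{A,B}[\calE]\leq\bbP'[\calE]$.
\end{proof}

\section{Pushing in a straight strip}\label{sec:push}

\subsection{Statement}

Call a real number $n$ \emph{generic} if no vertex lies on the lines
$y=\pm n,\pm2n$. In this section $n$ is large and generic, $A=A_{2n}$, $B=B_{-2n}$
and $\bbP=\bbP^2_{A,B}$. This measure is invariant under the reflection in the
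horizontal axis combined with the exchange of colours.

\begin{proposition}\label{prop:push}
We have $\bbP[\calC\cap B_{-n}=\emptyset]\geq e^{-CL/n}$.
\end{proposition}

If this failed, many red and blue crossings would alternate within a short
interval. Lemma~\ref{lem:quad} will show that this cannot be very likely.

\subsection{Fingers}

A \emph{red finger} is a self-avoiding curve in $G$ that crosses the strip between
$y=2n$ and $y=-n$ downwards, and whose edges are red except for the first one,
which belongs to $A$. It touches the two lines only at its extremities. Its last
point is its \emph{tip}, its last visit to $y=n$ is its \emph{neck}, and the part
between these is its \emph{final segment}. \emph{Blue fingers} are defined
symmetrically: they go from $y=-2n$ up to $y=n$ and have their neck on $y=-n$. Tips
and necks are identified with their abscissas.

Proposition~\ref{prop:push} concerns the event that there is no red finger. For a
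set $J$ of abscissas, let
\[
q(J)=\bbP[\text{no red tip lies in }J]=\bbP[\text{no blue tip lies in }J].
\]

\begin{lemma}\label{lem:q}
We have $q(J\cup J')\geq q(J)q(J')$ and $q(\{t\})\geq1/4$. If $J$ is a closed
interval, then $\bbP[\text{no red neck lies in }J]\leq4q(J)$.
\end{lemma}

\begin{proof}
Let $\calE^+_t$ be the event that some red finger has
$\text{neck}\leq t\leq\text{tip}$, and define $\calE^-_t$ by the reverse
inequalities. Each of these events is disjoint from its mirror event, because the
red and blue final segments would meet, contrary to~\eqref{eq:RB}. So each has
probability at most $1/2$. A red tip at $t$ implies $\calE^+_t$ or $\calE^-_t$. A
red tip in $[t,t']$ implies $\calE^+_t$, or $\calE^-_{t'}$, or a red neck in
$[t,t']$. All three claims now follow from Lemma~\ref{lem:FKG}.
\end{proof}

\subsection{Fjords}

We first note that blue edges can be treated as edges pinned at $0$.

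\begin{lemma}\label{lem:blue}
The law of $h$ conditioned on a given set of edges being blue is dominated by its
law when these edges are pinned at $0$, provided both laws exist.
\end{lemma}

\begin{proof}
A blue edge contributes the factor $\beta(a,b)=w_e(a,b)\bbI\{a,b\leq1\}$, except
that $\beta(1,1)=\bc_e-1$. A pinned edge contributes the indicator of
$\{\pm1\}^2$. All other factors are common to both laws and log-supermodular. To
check~\eqref{eq:Holley}, take pairs $g,g'$ with $\beta(g)>0$ and
$g'\in\{\pm1\}^2$. Then $g\vee g'\in\{\pm1\}^2$, so we need
$\beta(g\wedge g')\geq\beta(g)$. If $g\leq(-1,-1)$, then $g\wedge g'=g$. Otherwise
$g\in\{\pm1\}^2$, where $\beta$ is decreasing because $\bc_e-1\leq1\leq\bc_e$.
\end{proof}

Fix $\delta>0$ so small that, for large $n$, every vertical strip $S$ of width at
most $\delta n$ has a rhombus $S\cap\theta S$ inside $\{|y|<n\}$. Let
$\ell_-<\ell_+$ be vertical mirrors at most $\delta n$ apart, both more than an
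edge length away from the vertical sides of $\Lambda_L$. Let $J$ be an interval
strictly between them.

If $J$ contains at least two blue tips, let $\gamma$ and $\gamma'$ be the left-most
and the right-most blue finger with tip in $J$. These \emph{walls} enclose an open
subset $\Omega$ of $\{-2n<y<n\}$, the \emph{fjord} of $J$. Its \emph{mouth} is the
segment between their tips. The fjord is \emph{narrow} in each of the following
cases:
\begin{enumerate}[label=(\alph*),noitemsep]
\item the final segment of $\gamma$ meets $\ell_+$;
\item the final segment of $\gamma'$ meets $\ell_-$;
\item neither final segment meets $\ell_-\cup\ell_+$.
\end{enumerate}

\begin{lemma}\label{lem:fjord}
Given the walls of a narrow fjord, the conditional probability that its mouth
contains a red neck is at most $1/2$.
\end{lemma}

\begin{proof}
\emph{Exploration.} Fix possible walls $\gamma,\gamma'$. Let $\calK$ be the set of
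edges on blue paths that start at a vertex of $B$ and use no edge meeting
$\Omega$. It determines whether $\gamma,\gamma'$ are the walls, since they and all
blue fingers farther out avoid $\Omega$. So we may condition on $\calK$.

Let $A'$ consist of $A$ and the free edges outside $\calK$ that share a vertex with
$B\cup\calK$ and do not meet $\Omega$. These edges are not blue but have an
endpoint with $h\leq1$, which means precisely that they are at level $2$. The
conditional law is therefore $\bbP^2_{A',B}$ given that $\calK$ is blue. By
Lemma~\ref{lem:blue}, it is dominated by $\bbP^2_{A',B'}$, where
$B'=B\cup\calK$. Let $\Gamma$ be the graph of free edges for these plates. Every
vertex on a wall has degree at most $1$ in $\Gamma$.

Consider a red finger with its neck in the mouth, and discard everything up to its
last edge in $A'$. What remains is a red path of $\Gamma$ that starts at a vertex
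of $A'$ and contains an arc crossing $\{|y|\leq n\}$ downwards from the mouth. The
existence of such a path is an increasing event. By Lemma~\ref{lem:quad}, it is
enough to find one symmetric quad of which every such path makes a sheltered
crossing.

\emph{The quad.} The component of the arc in $\Gamma\cap\{|y|\leq n\}$ cannot pass
through a wall. It thus lies in $\overline\Omega$, between the two final segments,
and touches the walls only at leaves. Every edge at one of its vertices lies on a
wall or meets $\Omega$, and in the latter case can leave $\overline\Omega$ only
through the mouth. So the component contains no vertex of $A'$ and no exposed
vertex.

In case (c), take a rhombus inside $\{|y|<n\}$ with sides on $\ell_\pm$. The arc
crosses it, and its component avoids the sides.

In case (a), let $\gamma_0$ be the part of $\gamma$ traced backwards from the tip
until it first meets $\ell_+$. Let $\lambda$ be the horizontal segment from that
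tip to $\ell_+$, and $\theta$ the reflection in $\ell_+$. The quad with ends
$\lambda,\theta\gamma_0$ and sides $\theta\lambda,\gamma_0$ is symmetric and lies
in $\{|y|\leq n\}$. The arc enters it through $\lambda$ and can reach $y=-n$ only by
meeting $\theta\gamma_0$. Its component meets $\gamma_0$ only at leaves, and avoids
$\theta\lambda$ because the mouth is to the left of $\ell_+$. Case (b) is the same
with left and right exchanged.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:push}}

Let $I$ be the open interval between $\ell_-$ and $\ell_+$, and let
$\epsilon=1/100$. We show that $q(I)\geq(\epsilon/4)^{11}$. This suffices by
Lemma~\ref{lem:q}, as the finitely many possible tips are covered by $O(L/n)$ such
intervals and $O(L/n)$ points.

Suppose that $q(I)<(\epsilon/4)^{11}$. Scan the possible tips in $I$ from the left,
closing an interval as soon as its value of $q$ is at most $\epsilon$. By
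Lemma~\ref{lem:q} that value is still at least $\epsilon/4$, so we obtain eleven
closed intervals $J_1<\dots<J_{11}$ with $q(J_i)\leq\epsilon$. By the same lemma,
with probability at least $1-55\epsilon$ each of them contains both a blue tip and
a red neck.

On this event, one of the fjords of the three intervals spanned by
$J_{i-1},J_i,J_{i+1}$, for $i=2,6,10$, is narrow. Indeed, if the middle fjord is not
of type (c), one of its final segments meets, say, $\ell_+$. A red final segment
with neck in $J_8$ lies to the right of it by~\eqref{eq:RB}, so it meets $\ell_+$ as
well. For the same reason so does the final segment of the left wall of the third
fjord, which is then of type (a).

Let $\calF_i$ be the event that the fjord around $J_i$ is narrow and its mouth
contains $J_i$. By Lemmas~\ref{lem:fjord} and~\ref{lem:q},
\[
\tfrac12\,\bbP[\calF_i]\leq\bbP[\text{no red neck lies in }J_i]\leq4\epsilon.
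\]
Hence $1-55\epsilon\leq\bbP[\calF_2\cup\calF_6\cup\calF_{10}]\leq24\epsilon$, which
is false.\qed

\section{From strips to annuli}\label{sec:strip}

\subsection{Wide strips}

\begin{lemma}\label{lem:zero}
We have $s_2(n)\to0$ as $n\to\infty$.
\end{lemma}

\begin{proof}
Take two vertical mirrors a large distance $N$ apart, and a vertical strip $S$
strictly between them whose boundary lines are within distance $1$ of the mirrors
and contain no vertex. Let $Q=S\cap\theta S$ be a rhombus inside
$\{|y|\leq CN\}$. Call an edge with exactly one endpoint in $Q$ a \emph{leg}.

Pin at $0$ all edges not contained in $Q$. Give each leg the sign of $h$ at its
inner endpoint, and extend paths of constant sign along legs up to $\partial Q$. A
positive path between the ends and a negative path between the sides cannot
coexist. They are equally likely, by $\theta$ and $h\mapsto-h$. So with probability
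at least $1/2$ there is no positive path between the ends. In that case some curve
avoiding all positive paths joins a point $a$ of the left side to a point $b$ of
the right side, neither of them on a leg. Only the positions of $a$ and $b$ among
the $O(N)$ legs matter. Hence there are deterministic $a,b$ for which the
decreasing event
\[
\calE_Q=\{\text{no positive path joins the two arcs of }
\partial Q\setminus\{a,b\}\}
\]
has probability at least $cN^{-2}$.

Draw the broken line from $a$ through the centre of $Q$ to $b$, and extend it
horizontally to the two mirrors. Repeated reflection in vertical mirrors turns it
into an infinite curve $\eta$ passing through a row of disjoint copies of $Q$. Keep
the $O(L/N)$ copies inside $\Lambda_{L-C}$, and pin at $0$ all edges contained in
none of them. Let $A$ consist of the pinned edges lying strictly above $\eta$, and
$B$ of the other pinned edges. Let $T$ be the set of endpoints of pinned edges that
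meet $\eta$. Such edges lie within a bounded distance of a copy of $a$ or $b$, or
within $O(N)$ of $\partial\Lambda_L$, so $|T|\leq C(L/N+N)$.

Suppose that all copies of $\calE_Q$ occur and that $h<0$ on $T$. A positive path
from $A$ to $B$ would join a pinned edge strictly above $\eta$ to one strictly
below. It would thus lie in one rhombus and connect its two arcs, which is
excluded. By Proposition~\ref{prop:ratio}(i) and Lemma~\ref{lem:FKG},
\[
\rho_2(A,B)\geq(cN^{-2})^{CL/N}\,2^{-|T|}.
\]
For $n\geq C'N$ we have $A\supset A_n$ and $B\supset B_{-n}$, so
Proposition~\ref{prop:ratio}(ii) gives $s_2(n)\leq C(\log N)/N$.
\end{proof}

\subsection{Summing over scales}

\begin{proposition}\label{prop:strip}
For each even $k\geq2$ there is $C_k$ such that $s_k(n)\leq C_k/n$ for
$n\geq C_k$.
\end{proposition}

\begin{proof}
Let $n$ be large and generic. The event of Proposition~\ref{prop:push} implies
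$\Cbar\subset A_{-n}$. Parts (iii) and (iv) of Proposition~\ref{prop:ratio}
therefore give
\begin{align*}
\rho_2(A_{2n},B_{-n})&\geq e^{-CL/n}\rho_2(A_{2n},B_{-2n}),\\
\rho_{k+2}(A_{2n},B_{-2n})&\geq
e^{-CL/n}\rho_2(A_{2n},B_{-2n})\,\rho_k(A_{-n},B_{-2n}).
\end{align*}
Up to vertical periods, $[-n,2n]$ is contained in $[-7n/4,7n/4]$, and $[-2n,-n]$
contains $[-n/3,n/3]$. By monotonicity,
\begin{align}
s_2(7n/4)&\leq s_2(2n)+C/n,\label{eq:narrow}\\
s_{k+2}(2n)&\leq s_2(2n)+s_k(n/3)+C/n.\label{eq:raise}
\end{align}
For all but countably many $n$, all the scales $(8/7)^jn$ are generic.
Summing~\eqref{eq:narrow} over them and using Lemma~\ref{lem:zero} gives
$s_2(7n/4)\leq8C/n$. Since the functions $s_k$ are monotone, this proves the case
$k=2$, and~\eqref{eq:raise} gives the rest by induction.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:annulus}}

Here constants may depend on $k$, and $n$ is large. Let $B$ be the set of edges
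meeting $\{|y|\geq4n\}$. Fix $M\geq2$ such that every stretch of length $Mn$ of the
strip $S=\{|y|\leq4n\}$ contains a rhombus $S\cap\theta S$ in its middle third.
Choose horizontal periods $z_1,\dots,z_N$ in $\Lambda_{L/2}$, at least $3kMn$
apart, with $N\geq cL/n$. Let $T_r$ be the set of points within horizontal distance
$r$ of some $z_i$, and let $A\subset T_{Mn}$ be the set of edges meeting one of the
boxes $\Lambda_n(z_i)$. Enlarging $A$ to all edges that meet $\{|y|\leq n\}$ leaves
two free strips of width $3n$. So for large $L$, Proposition~\ref{prop:strip} gives
\begin{equation}\label{eq:row}
\rho_k(A,B)\geq\rho_k(A_n,B_{-n})^2\geq e^{-CN}.
\end{equation}

We claim that for any plate $A'\subset T_r$ and any $j\geq1$ with $r+jMn\leq kMn$,
\begin{equation}\label{eq:cut}
\bbP^{2j}_{A',B}[\Cbar\subset T_{r+jMn}]\geq4^{-jN}
\end{equation}
whenever the measure exists. For $j=1$, place a rhombus in the middle third of each
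of the $2N$ stretches that form $S\cap T_{r+Mn}\setminus T_r$. Free edges do not
reach $\partial S$, so every crossing of these rhombi is sheltered. By
Lemmas~\ref{lem:quad} and~\ref{lem:FKG}, with probability at least $4^{-N}$ none of
them is crossed by a red path from $A'$, and then $\Cbar\subset T_{r+Mn}$.

For $j>1$, define $A''$ like $\Cbar$, but with paths above $2j-2$ in place of paths
above $0$. Raising the level of $B$ to $2j-2$ enlarges $A''$ stochastically and,
after a shift of heights, brings us to the case $j=1$. Thus
$A''\subset T_{r+Mn}$ with probability at least $4^{-N}$. Given the cluster that
defines $A''$, the rest of the configuration has law $\bbP^{2j-2}_{A'',B}$, and
$\Cbar$ is contained in the corresponding set for that model.
So~\eqref{eq:cut} follows by induction.

Let $B'$ consist of $B$ and all edges not contained in $T_{kMn}$.
Combining~\eqref{eq:row}, \eqref{eq:cut} with $j=k/2$, and
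Proposition~\ref{prop:ratio}(iii), we get $\rho_k(A,B')\geq(2^{-k}e^{-C})^N$. The
left-hand side is the $N$th power of the ratio for the single box $\Lambda_n$ inside
the rectangle $[-kMn,kMn]\times(-4n,4n)$. That ratio is therefore at least
$2^{-k}e^{-C}$. By monotonicity the rectangle may be replaced by $\Lambda_{kMn}$.
Finally, any box $\Lambda_n(z)$ lies in a translate of $\Lambda_{2n}$ by a period,
so the theorem holds with a larger $R$.\qed

\section{Proofs of the main results}\label{sec:var}

Fix an even $K$ that exceeds the length of every face by at least $4$. Heights
change by at most $2$ along each edge, pinned or not, so
\begin{equation}\label{eq:face}
|h-m|\leq K-3\quad\text{around every face of $\bbG$ that has an edge at level }m.
\end{equation}
Let $\bbP_W$ be the model on $G$ with a non-empty edge set $W$ pinned at $0$.

\subsection{Two arm estimates}

\begin{lemma}\label{lem:arm}
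There are $C,\alpha>0$ such that for $1\leq r\leq r'$, the $\bbP_W$-probability that
a path of the following kind joins $\Lambda_r(z)$ to the outside of
$\Lambda_{r'}(z)$ is at most $C(r/r')^\alpha$:
\begin{enumerate}[label=(\alph*),noitemsep]
\item a path on which $|h|<K$, provided that $W$ does not meet $\Lambda_{r'}(z)$;
\item a path on which $|h-K|\leq K-3$, for arbitrary $W$.
\end{enumerate}
\end{lemma}

\begin{proof}
Between the two boxes fit $j\geq c\log(r'/r)-C$ disjoint concentric annuli as in
Theorem~\ref{thm:annulus} with $k=2K+2$. Let $\bbA$ be the set of their edges, and
$\bbQ^m$ the model with all other edges pinned at $m$. The annuli are independent
under $\bbQ^m$, so by Proposition~\ref{prop:ratio}(i),
\begin{equation}\label{eq:indep}
\bbQ^m[\text{each annulus is crossed by a path on which }h>m-K]
\leq(1-\varepsilon)^j.
\end{equation}

(a) Crossing each annulus with $|h|<K$ is decreasing in $|h|$. By
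Lemma~\ref{lem:abs}(b) it is at least as likely under $\bbQ^0$ as under $\bbP_W$,
and~\eqref{eq:indep} applies.

(b) Let $\calE$ be the event that each annulus is crossed with $|h-K|\leq K-3$, and
$\calE'\supset\calE$ the event that each is crossed with $|h|\geq3$. Put
\[
g(v)=\min\{K-1,\;1+2d_G(v,W)\}.
\]
This function has positive probability under $\bbP_W$, and $|K-h|\geq K-g$ always.
Let $\calF$ be the event that equality holds at all vertices of $\bbA^c$, and that
each edge of $\bbA^c$ with $g=K-1$ at both endpoints is at level $K$. The field
$K-h$ has a non-negative boundary condition, and $\calE$ and $\calF$ are both
decreasing in its pair from Lemma~\ref{lem:abs}. Hence
\[
\bbP_W[\calE]\leq\bbP_W[\calE\mid\calF]\leq\bbP_W[\calE'\mid\calF].
\]
Given $\calF$, each edge of $\bbA^c$ is either pinned at $K$ or has $h=g$ at both
endpoints. On $\bbA$ we therefore see the model with the condition $\{g(v)\}$ or
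$\{K\pm1\}$ at each boundary vertex $v$, and with $W\cap\bbA$ pinned at $0$.
Removing this pinning and then raising all boundary intervals to $\{K\pm1\}$
increases $|h|$, by Lemma~\ref{lem:abs}(b) and (c). So
$\bbP_W[\calE'\mid\calF]\leq\bbQ^K[\calE']$. Under $\bbQ^K$, a crossing with
$|h|\geq3$ starts positive and stays positive, and~\eqref{eq:indep} applies.
\end{proof}

\subsection{Nested level lines}

Fix $x$ and put $u(W)=\bbE_W[h(x)^2]$. By Lemma~\ref{lem:abs}(b), $u$ is decreasing
in $W$. The quantity in Theorem~\ref{thm:main} is $u(W_D)$, where $W_D$ is the set
of edges of $G$ outside $D$.

We define a Markov chain on connected edge sets. From the state $W$, sample
$\bbP_W$ and let $S$ be the set of vertices joined to $W$ by a path with no edge at
level $K$ or $-K$. Note that $|h|<K$ on $S$. If $x\in S$, the chain dies. Otherwise
let $V'$ be the component of $x$ in $G\setminus S$, and move to the set
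$W'\supsetneq W$ of edges with an endpoint outside $V'$.

Both $V'$ and its complement are connected. Hence $W'$ is connected, and the
\emph{cut}, meaning the set of edges between $V'$ and its complement, is dual to a
simple cycle. Each edge of the cut is at level $K$ or $-K$. The cycle visits the
unbounded face of $G$ at most once, so by~\eqref{eq:face} the level is the same for
all these edges. Given $V'$ and that level, $h\mp K$ has law $\bbP_{W'}$ on $V'$,
by~\eqref{eq:pin}. As $\bbE_{W'}[h(x)]=0$,
\[
u(W)=\bbE_W[h(x)^2;\,x\in S]+\bbE_W[K^2+u(W');\,x\notin S].
\]
If $N$ is the number of moves of the chain started at $W_0$, iteration gives
\begin{equation}\label{eq:N}
K^2\,\bbE[N]\leq u(W_0)\leq K^2(\bbE[N]+1).
\end{equation}
Since $1\leq u(W_D)\leq(2d+1)^2$, we may assume below that $d$ is large.

\subsection{Theorem~\ref{thm:main}: lower bound}

Let $r(W)$ be the $\ell^\infty$ distance from $x$ to $W$, with $r=0$ after death,
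and put $\phi=\log(1+r)$. There is a connected set $W_0\supset W_D$ with
$r(W_0)\geq cd$. If a step from $W$ ends with $r\leq r_0$, then $S$ meets
$\Lambda_{r_0+C}(x)$, so a path with $|h|<K$ joins that box to $W$. By
Lemma~\ref{lem:arm}(a), the probability that $\phi$ drops by at least $t$ in one
step is at most $Ce^{-\alpha t}$. The expected drop is thus bounded, whatever the
state. Summing over the $N+1$ steps gives $\phi(W_0)\leq C(\bbE[N]+1)$.
By~\eqref{eq:N}, $u(W_D)\geq u(W_0)\geq c\log d$.\qed

\subsection{Theorem~\ref{thm:main}: upper bound}

Let $v_0,\dots,v_d=x$ be a shortest lattice path from $\partial D$ to $x$, and let
$W_0$ consist of one edge of $W_D$ at $v_0$. Let $t=t(W)$ be the last index such
that $v_t$ is a vertex of $W$, and put $m=\min\{t,d-t\}$. If the chain moves to
$W'$, then $t(W')>t$, and $v_{t(W')}$ is an endpoint of an edge of the cut.

Let $\delta>0$ be small, and suppose that the chain moves with
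$t(W')\leq t+\delta m$, which forces $m\geq1/\delta$. Then the cut meets
$\Lambda_{C\delta m}(v_t)$. It also leaves $\Lambda_{cm}(v_t)$, since it separates
$v_0$ from $x$, and these vertices are connected in $G$ outside that box.
By~\eqref{eq:face}, the boundaries of the faces along the cut contain a path
between the two scales on which $|h-K|\leq K-3$, or one on which $|h+K|\leq K-3$. By
Lemma~\ref{lem:arm}(b) and symmetry, this has probability at most $1/2$ once
$\delta$ is small enough.

So at each step, with conditional probability at least $1/2$, either the chain dies
or $t$ increases by at least $\max\{1,\delta m\}$. Such an increase adds at least
$\log(1+\delta/2)$ to
\[
\log\frac{1+t}{1+d-t},
\]
a quantity that never decreases and ranges over an interval of length
$2\log(1+d)$. Hence $\bbE[N]\leq C\log d$. By~\eqref{eq:N},
$u(W_D)\leq u(W_0)\leq C\log d$.\qed

\subsection{Proof of Theorem~\ref{thm:intro}}

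Only~\eqref{eq:intro} remains. Identify $D$ with the subgraph it induces. Under
$\sfP_D$, the field $h=2f+1$ takes values in $[-1,3]$ on $\partial D$. Condition on
these values and compare with the boundary conditions $\{-3,-1\}$ and $\{3,5\}$. By
Lemma~\ref{lem:FKG}, $h(x)$ lies stochastically between $h'(x)-2$ and $h'(x)+4$,
where $h'\sim\bbP^{\pm1}_D$. The $L^2$ norms of $h(x)$ and $h'(x)$ thus differ by at
most $4$. As $f(x)$ is centred, Theorem~\ref{thm:main} gives~\eqref{eq:intro} when
$d_\bbG(x,D^c)$ is large.

At bounded distances, $|f(x)|\leq d_\bbG(x,D^c)$ gives the upper bound. For the
lower bound, Lemma~\ref{lem:FKG} shows that $f\geq0$ at the three neighbours of $x$
with probability at least $1/8$, and that then $f(x)\geq1$ with conditional
probability at least $1/(2+\bc^3)$.\qed

\end{document}
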